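\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\Alg}[1]{\mathrm{Alg}(#1)}

\begin{document}

\title[Weak* rigged modules over nest algebras]{An elementary approach to weak* rigged modules over nest algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Eleftherakis proved that the right weak* rigged modules over a nest algebra $\Alg{\cl M}$ are, up to a normal completely isometric module isomorphism, the bimodules determined by continuous homomorphisms of $\cl M$ onto other nests. We give a short proof which works directly from the definition, for arbitrary nests on arbitrary Hilbert spaces. One implication comes from shifting step functions in $L^2[0,1]$, and the other from an inequality between Hilbert space seminorms. Morita equivalence, the normal Haagerup tensor product and operator space multipliers are not used, and atoms need no separate treatment.
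\end{abstract}

\maketitle

\section{Introduction}

Weak* rigged modules were introduced by Blecher and Kashyap \cite{bk2} as the counterpart of $W^*$-modules for dual operator algebras that need not be selfadjoint. Over a nest algebra they have a concrete description, due to Eleftherakis \cite[Theorems 3.2 and 3.3]{app}. A right module $Y$ over $\Alg{\cl M}$ is weak* rigged exactly when it has a normal completely isometric representation as
$$Op(\theta)=\{y:\ \theta(M)^\bot yM=0\ \text{ for all } M\in\cl M\},$$
where $\theta$ is a continuous homomorphism of $\cl M$ onto a nest $\cl N$. In particular, $Y$ is then a left module over $\Alg{\cl N}$. This description is the basis of the study of these modules in \cite{pap}.

The proof in \cite{app} draws on several other papers. To show that $Op(\theta)$ is weak* rigged, it replaces $\theta$ by an isomorphism between two larger nests, applies the Morita equivalence theorem for nest algebras \cite{mor}, extracts an approximate identity by a theorem of \cite{bk}, and passes to a corner. The converse uses the Erdos--Power theorem on bimodules \cite{ep} and the Hilbert space $Y\otimes^{\sigma h}_{\Alg{\cl M}}H$ of \cite{bk2}, whose construction relies on the normal Haagerup tensor product and on operator space multipliers. The purpose of this paper is to prove the same theorem (Theorem \ref{main} below) without any of these results.

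In Section 2 we show that $Op(\theta)$ is weak* rigged by writing down the required rows and columns. The closest earlier argument is \cite[Lemmas 2.1--2.4 and Theorem 2.5]{mor}, which treats nest isomorphisms and adapts the proof of the Erdos density theorem \cite{erd} given in \cite[Chapter 3]{dav}. We take from it the decomposition into cyclic subspaces, the use of a finite rank shift, and the idea of factoring rank one operators through vectors in intervals of the other nest. In \cite{mor} the atomic and the continuous parts are handled by different constructions, and on the continuous part each rank one term is factored only in the limit. We instead take the shift in $L^2[0,1]$, pull it back by a partial isometry, and shift by two steps. The result is a single exact factorization, valid with or without atoms and whether or not $\theta$ is injective.

In Section 3 we prove the converse. The representation is the one of Blecher and Kashyap. The limit formula for the inner product, the formula for the matrix norms and the approximate identity also come from their work; see \cite[Sections 2 and 3.1]{bk2} and \cite[Section 2]{bkraus}. A seminorm on an algebraic tensor product was used for similar nests in \cite[Proposition 3.6]{ele}. Our simplification is to prove directly that the limit exists, by inequality (\ref{liminf}), and to take it as the definition of the Hilbert space. The map $\theta$ is defined as in \cite{app}. Its continuity and the identification of the module with $Op(\theta)$ are both read off from one formula, (\ref{two}).

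\medskip

We now fix the terminology; \cite{bm} and \cite{dav} are general references. A \textbf{nest} on a Hilbert space $H$ is a chain $\cl M$ of projections which contains $0$ and $I_H$ and is closed under suprema and infima. Its \textbf{nest algebra} $\Alg{\cl M}$ consists of the $b\in B(H)$ with $M^\bot bM=0$ for all $M\in\cl M$. A \textbf{nest homomorphism} is an order preserving map between nests. It is \textbf{continuous} if it is left and right continuous, that is, if it preserves suprema and infima of nonempty subsets. If $\theta$ maps $\cl M$ onto a nest on $K$, then $\theta(0)=0$ and $\theta(I_H)=I_K$, and $Op(\theta)$ is understood as a subspace of $B(H,K)$.

We write $R_n(Z)$ and $C_n(Z)$ for the rows and columns of length $n$ over an operator space $Z$. Linear maps act on matrices entrywise. For $B\subset B(H)$ we regard $C_n(B)$ as a subspace of $B(H,H^n)$. The operator $\zeta\mapsto\langle\zeta,\eta\rangle\xi$ is denoted by $\xi\otimes\eta^*$.

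\begin{definition}\label{rigged}\cite{bk2} Let $B$ be a unital dual operator algebra. A dual operator space $Y$ which is a right $B$-module is \textbf{weak* rigged} if there are nets of weak* continuous completely contractive $B$-module maps
$$\phi_\alpha:Y\to C_{n(\alpha)}(B),\qquad \psi_\alpha:C_{n(\alpha)}(B)\to Y$$
such that $\psi_\alpha(\phi_\alpha(y))\to y$ weak* for every $y\in Y$.
\end{definition}

We use two basic facts about duality. The weak operator topology and the weak* topology agree on bounded sets of operators. If $Y$ is a dual operator space, the norm of $M_m(Y)$ is lower semicontinuous for entrywise weak* convergence. The only theorem we quote is the following standard form of the Krein--Smulian theorem.

\begin{theorem}\label{KS}\cite[A.2.5]{bm} Let $u$ be a bounded linear map between dual Banach spaces.

(i) If $u$ is weak* continuous on bounded sets, it is weak* continuous.

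(ii) If $u$ is a weak* continuous isometry, its range is weak* closed and $u$ is a weak* homeomorphism onto that range.
\end{theorem}

\section{From nest homomorphisms to rigged modules}

In this section $\cl M$ and $\cl N$ are nests on $H$ and $K$, $B=\Alg{\cl M}$, and $\theta:\cl M\to\cl N$ is a continuous surjective nest homomorphism. Put $Y=Op(\theta)$ and
$$X=\{x\in B(K,H):\ M^\bot x\theta(M)=0\ \text{ for all } M\in\cl M\}.$$
The space $Y$ is weak* closed, and it is immediate from the definitions that
$$\Alg{\cl N}\,Y B\subset Y,\qquad XY\subset B.$$

\begin{lemma}\label{cyclic} Let $\xi\in K$ be a unit vector and let $P$ be the projection onto the closed span of $\{N\xi:N\in\cl N\}$. For $n\geq3$ there exist $r_n\in R_{n-2}(Y)$ and $c_n\in C_{n-2}(X)$ such that $r_nr_n^*\leq P$, $c_n^*c_n\leq P$, and $r_nc_n\to P$ strongly.
\end{lemma}
\noindent\textbf{Proof} Put $f(M)=\|\theta(M)\xi\|^2$. Then $f:\cl M\to[0,1]$ preserves order, suprema and infima, and $f(0)=0$, $f(I_H)=1$. Let $\chi_t\in L^2[0,1]$ be the indicator function of $[0,t]$, with $\chi_t=0$ for $t<0$. Since
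$$\langle\theta(M)\xi,\theta(M')\xi\rangle=\min\{f(M),f(M')\}=\langle\chi_{f(M)},\chi_{f(M')}\rangle,$$
there is a partial isometry $V:K\to L^2[0,1]$ with $V^*V=P$ and $V\theta(M)\xi=\chi_{f(M)}$ for all $M$. We have
\begin{equation}\label{inter}V\theta(M)\eta=\chi_{f(M)}\cdot V\eta\qquad(\eta\in K).\end{equation}
Indeed, for $\eta=\theta(M')\xi$ both sides equal $\chi_{f(M)}\chi_{f(M')}$. For $\eta\in\ker P$ both sides vanish, because $P$ commutes with $\cl N$.

Fix $n$. For $1\leq k\leq n$ put
$$u_k=\sqrt n\,(\chi_{k/n}-\chi_{(k-1)/n}),\qquad e_k=V^*u_k.$$
The $u_k$ are orthonormal. Next, let
$$M_k^-=\vee\{M:f(M)\leq (k-1)/n\},\qquad M_k^+=\wedge\{M:f(M)\geq k/n\}.$$
By continuity $f(M_k^-)\leq(k-1)/n<k/n\leq f(M_k^+)$, so $M_k^-<M_k^+$. Choose a unit vector $h_k$ in the range of $M_k^+-M_k^-$. This choice and the identity $\theta(M)e_k=V^*(\chi_{f(M)}u_k)$, which is the adjoint form of (\ref{inter}), give
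\begin{equation}\label{position}
\begin{aligned}
f(M)\leq (k-1)/n\quad&\Longrightarrow\quad Mh_k=0,& \theta(M)e_k&=0,\\
f(M)\geq k/n\quad&\Longrightarrow\quad M^\bot h_k=0,& \theta(M)^\bot e_k&=0.
\end{aligned}
\end{equation}

Let $2\leq k\leq n-1$ and $M\in\cl M$. Comparing $f(M)$ with $(k-1)/n$, we see from (\ref{position}) that $Mh_k=0$ or $\theta(M)^\bot e_{k-1}=0$. Hence $e_{k-1}\otimes h_k^*\in Y$. Comparing $f(M)$ with $k/n$, we see that $\theta(M)e_{k+1}=0$ or $M^\bot h_k=0$. Hence $h_k\otimes e_{k+1}^*\in X$. Define
\begin{align*}
r_n&=(e_1\otimes h_2^*,\ \dots,\ e_{n-2}\otimes h_{n-1}^*)\in R_{n-2}(Y),\\
c_n&=(h_2\otimes e_3^*,\ \dots,\ h_{n-1}\otimes e_n^*)^T\in C_{n-2}(X).
\end{align*}
Each of $r_nr_n^*$ and $c_n^*c_n$ is a partial sum of
$$\sum_{k=1}^ne_k\otimes e_k^*=V^*\Big(\sum_{k=1}^nu_k\otimes u_k^*\Big)V\leq P.$$
Moreover $r_nc_n=V^*S_nV$, where $S_n=\sum_{k=3}^{n}u_{k-2}\otimes u_k^*$. This is a contraction which sends $\chi_{m/n}$ to $\chi_{(m-2)/n}$ for $m=0,\dots,n$. For $t\in[0,1]$ and $m=\lfloor nt\rfloor$ we get
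$$\|S_n\chi_t-\chi_t\|\leq\|\chi_t-\chi_{m/n}\|+\|\chi_{(m-2)/n}-\chi_t\|\leq\frac{1+\sqrt3}{\sqrt n}.$$
The $\chi_t$ span a dense subspace of $L^2[0,1]$. So $S_n\to I$ strongly, and $r_nc_n\to V^*V=P$ strongly. $\qquad\Box$

\begin{theorem}\label{forward} There are nets of contractions $r_\alpha\in R_{n(\alpha)}(Y)$ and $c_\alpha\in C_{n(\alpha)}(X)$ such that $r_\alpha c_\alpha\to I_K$ strongly. Consequently $Y$ is a right weak* rigged module over $B$.
\end{theorem}
\noindent\textbf{Proof} We may assume $K\neq0$. Take a maximal family $(\xi_j)_{j\in J}$ of unit vectors whose projections $P_j$, defined as in Lemma \ref{cyclic}, are pairwise orthogonal. The projection $I_K-\sum_jP_j$ commutes with $\cl N$, so it is zero by maximality. Let $r_{j,n},c_{j,n}$ be given by the lemma for $\xi_j$.

Consider the pairs $\alpha=(F,n)$, where $F\subset J$ is finite and nonempty and $n\geq3$, with the product order. Let $r_\alpha$ be the row obtained by concatenating the $r_{j,n}$, $j\in F$, and let $c_\alpha$ be the corresponding column of the $c_{j,n}$. Both $r_\alpha r_\alpha^*$ and $c_\alpha^*c_\alpha$ are at most $\sum_{j\in F}P_j\leq I_K$. If $\eta\in P_j(K)$ and $j\in F$, then $r_\alpha c_\alpha\eta=r_{j,n}c_{j,n}\eta$, which tends to $\eta$. Such vectors span a dense subspace, so $r_\alpha c_\alpha\to I_K$ strongly.

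Since $XY\subset B$ and $YB\subset Y$, the formulas $\phi_\alpha(y)=c_\alpha y$ and $\psi_\alpha(b)=r_\alpha b$ define maps $Y\to C_{n(\alpha)}(B)$ and $C_{n(\alpha)}(B)\to Y$. As left multiplications by contractions, they are weak* continuous completely contractive right $B$-module maps. Finally, the bounded net $\psi_\alpha(\phi_\alpha(y))=r_\alpha c_\alpha y$ converges to $y$ strongly, hence weak*. $\qquad\Box$

\begin{remark}\em The vectors $e_k$ and $h_k$ need not be orthogonal families, and this is why atoms cause no trouble. For instance, if $\xi$ lies in an atom of $\cl N$, then $V$ maps onto the constants, every $e_k$ equals $\xi/\sqrt n$, and $r_nc_n=(1-2/n)\,\xi\otimes\xi^*$.
\end{remark}

\section{From rigged modules to nest homomorphisms}

We first construct the representation and then identify its range.

\begin{lemma}\label{rep} Let $\cl M$ be a nest on $H$ and let $Y$ be a right weak* rigged module over $B=\Alg{\cl M}$. There exist a Hilbert space $K$, a weak* continuous completely isometric $B$-module map $\Phi:Y\to B(H,K)$, and nets of contractions $r_\alpha\in R_{n(\alpha)}(Y)$ and $c_\alpha\in B(K,H^{n(\alpha)})$ such that

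(i) $\Phi(Y)H$ spans a dense subspace of $K$;

(ii) $c_\alpha\Phi(Y)\subset C_{n(\alpha)}(B)$;

(iii) $\Phi(r_\alpha)c_\alpha\to I_K$ in the weak operator topology.
\end{lemma}
\noindent\textbf{Proof} Let $\phi_\alpha,\psi_\alpha$ be as in Definition \ref{rigged}. Apply $\psi_\alpha$ to each column of the identity matrix of $M_{n(\alpha)}(B)$, and call the resulting row $r_\alpha\in R_{n(\alpha)}(Y)$. As $\psi_\alpha$ is a completely contractive module map, $\|r_\alpha\|\leq1$ and $\psi_\alpha(b)=r_\alpha b$ for $b\in C_{n(\alpha)}(B)$. Hence
$$\phi_\beta(\psi_\alpha(b))=\phi_\beta(r_\alpha)\,b,$$
where $\phi_\beta(r_\alpha):H^{n(\alpha)}\to H^{n(\beta)}$ is a contraction.

For $z=\sum_iy_i\otimes h_i$ in the algebraic tensor product $Y\otimes H$, put $T_\alpha z=\sum_i\phi_\alpha(y_i)h_i\in H^{n(\alpha)}$. For fixed $\beta$, the weak* continuity of $\phi_\beta$ shows that
$$\phi_\beta(r_\alpha)T_\alpha z=\sum_i\phi_\beta\big(\psi_\alpha(\phi_\alpha(y_i))\big)h_i\longrightarrow T_\beta z$$
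weakly. Therefore
\begin{equation}\label{liminf}\|T_\beta z\|\leq\liminf_\alpha\|T_\alpha z\|\qquad\text{for every }\beta.\end{equation}
It follows that $\|z\|:=\lim_\alpha\|T_\alpha z\|$ exists and equals $\sup_\alpha\|T_\alpha z\|$, which is at most $\sum_i\|y_i\|\|h_i\|$. This seminorm inherits the parallelogram law from the seminorms $\|T_\alpha z\|$. Let $K$ be the Hilbert space obtained by dividing out its null space and completing, and let $\Phi(y)h$ be the class of $y\otimes h$. Each $T_\alpha$ induces a contraction $c_\alpha:K\to H^{n(\alpha)}$, and
\begin{equation}\label{c}c_\alpha\Phi(y)=\phi_\alpha(y)\quad(y\in Y),\qquad\lim_\alpha\|c_\alpha\eta\|=\|\eta\|\quad(\eta\in K),\end{equation}
the second formula extending to all of $K$ by density. In particular (i) and (ii) hold.

The properties of $\Phi$ follow from (\ref{c}). For $y=[y_{ij}]\in M_m(Y)$ it gives
$$\|\Phi(y)\|=\sup_\alpha\|[c_\alpha\Phi(y_{ij})]\|=\sup_\alpha\|\phi_\alpha(y)\|,$$
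while
$$\|y\|\leq\sup_\alpha\|\psi_\alpha(\phi_\alpha(y))\|\leq\sup_\alpha\|\phi_\alpha(y)\|\leq\|y\|.$$
So $\Phi$ is a complete isometry. The $c_\alpha$ have zero common kernel and $c_\alpha\Phi(yb)=\phi_\alpha(y)b=c_\alpha\Phi(y)b$, so $\Phi$ is a module map. For the same reason the vectors $c_\alpha^*\zeta$ span a dense subspace of $K$. The functionals
$$y\mapsto\langle\Phi(y)h,c_\alpha^*\zeta\rangle=\langle\phi_\alpha(y)h,\zeta\rangle$$
are weak* continuous. Thus $\Phi$ is weak* continuous on bounded sets, hence weak* continuous by Theorem \ref{KS}(i).

Finally, $\Phi(r_\alpha)c_\alpha\Phi(y)=\Phi(\psi_\alpha(\phi_\alpha(y)))\to\Phi(y)$ weak* for $y\in Y$. Since the $\Phi(r_\alpha)c_\alpha$ are contractions, this and (i) give (iii). $\qquad\Box$

\begin{theorem}\label{main} Let $\cl M$ be a nest on a Hilbert space $H$, let $B=\Alg{\cl M}$, and let $Y$ be a dual operator space which is a right $B$-module. The following are equivalent:

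(i) $Y$ is weak* rigged over $B$.

(ii) There exist a nest $\cl N$ on a Hilbert space $K$, a continuous surjective nest homomorphism $\theta:\cl M\to\cl N$, and a weak* continuous completely isometric $B$-module map $\Phi:Y\to B(H,K)$ with $\Phi(Y)=Op(\theta)$.

In this case $\Alg{\cl N}\,\Phi(Y)\,\Alg{\cl M}\subset\Phi(Y)$.
\end{theorem}
\noindent\textbf{Proof} (ii)$\Rightarrow$(i): By Theorem \ref{KS}(ii), $\Phi$ is a weak* homeomorphism onto $Op(\theta)$. So Theorem \ref{forward} applies, its maps being carried over to $Y$ by $\Phi$.

(i)$\Rightarrow$(ii): Take $K,\Phi,r_\alpha,c_\alpha$ from Lemma \ref{rep}. For $M\in\cl M$ let $\theta(M)$ be the projection onto the closed span of $\Phi(Y)M(H)$. We claim that
\begin{equation}\label{two}\theta(M)(K)=\{\eta\in K:\ c_\alpha\eta\in M(H)^{n(\alpha)}\ \text{ for all }\alpha\}.\end{equation}
The inclusion $\subset$ holds because the entries of $c_\alpha\Phi(y)$ lie in $B$. Conversely, if $\eta$ belongs to the right side, the vectors $\Phi(r_\alpha)c_\alpha\eta$ lie in $\theta(M)(K)$ and converge weakly to $\eta$. This proves (\ref{two}).

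By its definition $\theta$ preserves order and suprema, and $\theta(0)=0$. Also $\theta(I_H)=I_K$ by Lemma \ref{rep}(i). By (\ref{two}), $\theta$ preserves infima. Thus $\cl N=\theta(\cl M)$ is a nest and $\theta$ is a continuous homomorphism onto it.

Clearly $\Phi(Y)\subset Op(\theta)$. Let $s\in Op(\theta)$. By (\ref{two}), $c_\alpha s$ maps $M(H)$ into $M(H)^{n(\alpha)}$ for every $M\in\cl M$, that is, $c_\alpha s\in C_{n(\alpha)}(B)$. Hence the operators $\Phi(r_\alpha)c_\alpha s$ belong to $\Phi(Y)$. They form a bounded net converging to $s$ in the weak operator topology, and $\Phi(Y)$ is weak* closed by Theorem \ref{KS}(ii). So $s\in\Phi(Y)$.

The last assertion holds because $Op(\theta)$ is an $\Alg{\cl N}$--$\Alg{\cl M}$ bimodule. $\qquad\Box$

\end{document}
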